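\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\tf}{\widetilde f}
\newcommand{\ex}{\mathbf e}
\newcommand{\tr}{{}^t\!}
\newcommand{\thc}[2]{\theta\genfrac{[}{]}{0pt}{1}{#1}{#2}}
\newcommand{\pt}[1]{\par\smallskip\noindent\textup{(#1)}\ }
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}

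\title{Short proofs of Thomae's formulae for arbitrary curves and of the
spinorial square roots of theta-constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The purpose of this note is to give short proofs of the two main results of
Shepherd-Barron's paper \cite{SB}. The first is an analogue of Thomae's formulae
for an arbitrary curve $C$ of genus $g\ge2$. It computes the normalized Weil
functions of level $N$ on the Jacobian, in any characteristic prime to $N$, by
determinants of twisted quadratic differentials; over $\C$ it gives the $2N^2$th
powers of ratios of theta functions (\cite{SB}, 3.7, 7.1, 8.3 and 8.4). See
\ref{weil}, \ref{normal} and \ref{thomae} below, where we also obtain the $2N$th
powers, each from four determinants. The second is that the theta-null divisor
restricts to twice a divisor on $\sM_g$, which is due to Tsuyumine \cite{Ts}, and
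that this half is locally cut out by a pure spinor (\cite{SB}, 9.1). This is
\ref{spinor} below.

Determinantal formulae for theta functions go back to Klein and Fay
(\cite{F}, Proposition 2.16), and \cite{SB} starts from a version due to Matone
and Volpato. It is extended there to all characteristics by means of monodromy,
the invariant theory of the symplectic group and intersection numbers on $C^n$;
Couveignes and Ezome \cite{CE} refer to that proof. We use instead the
standard description of the theta divisor as a degeneracy locus (\cite{Ke},
\cite{ACGH}). We reprove that description as well, by a deformation argument of a
familiar kind (cf.\ \cite{Ca}).

The determinants give a Weil function only up to a scalar, which \cite{SB} fixes
through the structure of theta groups. We obtain it by two substitutions in the
relation that defines the normalization. One of these compares the points $x$ and
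$K_C+P-x$, where $P$ is the torsion point in question. For $N=2$ over $\C$, such a comparison of two values is Weber's device; see
Nart and Ritzenthaler \cite{NR} for genus $3$ and \c{C}elik \cite{Ce} for higher
genus. A related normalization for odd $N$ is in \cite{CE}.

The proof of the second result in \cite{SB} rests on Mumford's construction
\cite{MuTh} of a quadratic space with two maximal isotropic subspaces that meet in
$H^0(C,L)$, where $L$ is a theta characteristic. The usual way to a Pfaffian is to
carry this out in families and then to choose an isotropic splitting adapted to
both subspaces; see Harris \cite{H}, Laszlo and Sorger \cite{LS} and, for a recent
account, \cite{MPP}. In particular, it is known that the cohomology of $L$ is
locally computed by a skew-symmetric matrix, even one of size $h^0(L)$ (see \cite{So}).
We keep Mumford's idea of applying the residue theorem to a product of two
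sections, but need neither the quadratic bundle nor the splitting.

Our approach is to use an auxiliary divisor $D$ of degree \emph{exactly}
$h^0(L)$. Then allowing poles along $D$ adds no sections to $L$, and the sections
are determined by their values on $D$. For any $L$ of degree $g-1$ this shows at
once that the theta divisor is the zero scheme of the determinant of the map
that takes a section of $L(D)$ to its polar parts. If $L$ is a theta
characteristic, then the matrix of this same map is already skew-symmetric, in the
basis of sections whose constant terms form the identity matrix. I have not seen
this way of writing the matrix down elsewhere.

No result of \cite{SB} is used. The $N$-torsion points are taken as given, so we
do not revisit the algorithms in \cite{SB} for finding them, nor its discussion of
projective embeddings of moduli spaces and of Prym varieties.

\section{Determinantal formulae for the theta divisor}\label{det}

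Curves are smooth, projective and geometrically connected, of genus $g\ge2$.
Let $C$ be a curve over a field $k$ of any characteristic. Our identities can be
checked after extending $k$, so we take it to be algebraically closed. Write $K$
for the canonical class, $A=\Jac^0C$ and $X=\Jac^{g-1}C$, and let
$\Theta\subset X$ be the reduced image of $C^{g-1}$. It is an irreducible divisor
and, by Riemann--Roch, it is preserved by $x\mapsto K-x$.

Suppose that $f:\sC\to T$ is a family of curves over a noetherian scheme and that
$L$ is a line bundle on $\sC$ of relative degree $g-1$. Let $Z(L)\subset T$ be the
subscheme defined by the zeroth Fitting ideal of $R^1f_*L$, that is, by the maximal
minors of any presentation. It commutes with base change, it is unchanged when $L$
is twisted by a line bundle from $T$, and its support is the locus where
$h^0(L_t)>0$. If $D$ is a relative effective divisor of degree $n$ with
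$H^1(L(D)_t)=0$ for all $t$, then, by cohomology and base change,
$$\rho:f_*L(D)\longrightarrow f_*\bigl(L(D)|_D\bigr)$$
is a map of vector bundles of rank $n$ whose cokernel is $R^1f_*L$ and whose kernel
on the fibre at $t$ is $H^0(L_t)$. So
\begin{equation}\label{fitting}
Z(L)=(\det\rho)_0.
\end{equation}

Let $\Delta=\sum_{i<j}\Delta_{ij}$ be the sum of the diagonals in $C^n$.

\begin{lemma}\label{vandermonde}
Suppose that $M$ is a line bundle of degree $n+g-1$ on $C$ with $H^1(M)=0$, and
that $\sigma_1,\ldots,\sigma_n$ is a basis of $H^0(M)$. If $D=w_1+\cdots+w_n$ is the
universal divisor over $C^n$, then
$$\bigl(\det\sigma_i(w_j)\bigr)_0=Z(M(-D))+\Delta.$$
\end{lemma}

\begin{proof}
The matrix $(\sigma_i(w_j))$ is that of the composite
$$H^0(M)\otimes\sO\stackrel{\rho}{\longrightarrow}f_*(M|_D)
\longrightarrow\textstyle\bigoplus_jw_j^*M.$$
Filter the middle term by vanishing along $w_1$, $w_1+w_2$, and so on. The second
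map is then triangular. Its $j$th diagonal entry is the natural map
$w_j^*M(-w_1-\cdots-w_{j-1})\to w_j^*M$, whose divisor is $\sum_{i<j}\Delta_{ij}$.
Now apply \eqref{fitting}.
\end{proof}

\begin{lemma}\label{points}
Suppose that $L\in X$ and $r=h^0(L)$. For $(p_1,\ldots,p_r)$ in a dense open subset
of $C^r$, the divisor $D=\sum p_j$ is reduced, $H^1(L(D))=0$,
$H^0(L(D))=H^0(L)$, and evaluation $H^0(L)\to H^0(L|_D)$ is an isomorphism.
\end{lemma}

\begin{proof}
Both $H^0(L)$ and $H^0(K-L)$ have dimension $r$, and a general point imposes one
condition on any non-zero space of sections. So $H^0(L-D)=H^0(K-L-D)=0$ for general
$D$. The rest is Serre duality and Riemann--Roch.
\end{proof}

\begin{proposition}\label{theta}
If $\sP$ is a Poincar\'e bundle on $C\times X$, then $Z(\sP)=\Theta$. Moreover,
$\mult_L\Theta=h^0(L)$ for every $L\in X$.
\end{proposition}

\begin{proof}
Take $L$, $r$ and $D$ as in \ref{points}. Near $L$, $Z=Z(\sP)$ is defined by the
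determinant of an $r\times r$ matrix $\rho$. This matrix vanishes at $L$, because
$H^0(L(D))=H^0(L)$. So $Z$ is a divisor supported on $\Theta$, and
$\mult_LZ\ge r$.

Put $M=L(D)$ and pull $Z$ back by the map $C^r\to X$, $w\mapsto M(-\sum w_j)$, which
takes $p=(p_1,\ldots,p_r)$ to $L$. A basis $s_1,\ldots,s_r$ of $H^0(L)$ is also a
basis of $H^0(M)$, and as a section of $M$ each $s_i$ acquires a factor $y_j$ near
$p_j$, where $y_j$ is a local co-ordinate there. So, by \ref{vandermonde}, the
pull-back is defined near $p$ by
$$y_1(w_1)\cdots y_r(w_r)\det s_i(w_j).$$
The last factor is a unit, by \ref{points}. Since multiplicity cannot drop under
pull-back, $\mult_LZ=r$.

Finally, $g-1$ general points impose independent conditions on $H^0(K)$, so that
$h^0=1$ at a general point of $\Theta$. So $Z$ is reduced.
\end{proof}

The equality $Z(\sP)=\Theta$ also holds on the Jacobian of a family over a regular
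base $T$ (where $\sP$ exists \'etale locally on $T$). Indeed, both sides are
relative Cartier divisors, so each is the closure of its generic fibres. By base
change, $Z(L)$ is then the pull-back of $\Theta$ by the section of
$\Jac^{g-1}_{\sC/T}$ that $L$ defines.

\section{Explicit Weil functions and their normalization}\label{functions}

Fix $N\ge2$, invertible in $k$. For $P\in A[N]$ put $\Theta_P=\Theta+P$. A
\emph{Weil function} for $P$ is a rational function on $X$ with divisor
$N\Theta_P-N\Theta$. It exists by the theorem of the square, and is unique up to a
scalar.

Fix $n\ge g$ and a line bundle $M$ of degree $n+g-1$. The case of quadratic
differentials is $M=2K$, $n=3g-3$. Define a surjection
$$\alpha:C^n\to X,\qquad \alpha(w)=K-M+\textstyle\sum w_j.$$
Regard each $P\in A[N]$ as a line bundle with a trivialization of its $N$th power,
choose a basis $\{\sigma^P_i\}$ of $H^0(M+P)$ and put
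$$W_P(w)=\det\sigma_i^P(w_j).$$
The trivialization makes $(W_P/W_0)^N$ a rational function on $C^n$.

\begin{proposition}\label{weil}
$(W_P)_0=\alpha^*\Theta_P+\Delta$, and there is a Weil function $f_P$ for $P$ such
that $f_P\circ\alpha=(W_P/W_0)^N$.
\end{proposition}

\begin{proof}
We have $M+P-\sum w_j=K+P-\alpha(w)$, and the involution $x\mapsto K+P-x$ exchanges
$\Theta$ and $\Theta_P$. So the first statement follows from \ref{vandermonde} and
\ref{theta}. Then $(W_P/W_0)^N$ has the same divisor as the pull-back of any Weil
function for $P$, so is a constant multiple of it.
\end{proof}

The product $f_P(x)f_Q(x-P)$ is a Weil function for $P+Q$, so that
$$e(P,Q)=\frac{f_P(x)f_Q(x-P)}{f_Q(x)f_P(x-Q)}$$
is constant. It is the Weil pairing, in one of its two sign conventions
(\cite{MuAV}, \S23). As in \cite{SB}, fix a bilinear
$d:A[N]\times A[N]\to\mu_N$ with $d(P,Q)/d(Q,P)=e(P,Q)$.

\begin{definition}
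A \emph{Weil set} $(\tf_P)$ consists of one Weil function for each $P\in A[N]$. It
is \emph{normal} if
\begin{equation}\label{relation}
\tf_P(x)\,\tf_Q(x-P)=d(P,Q)\,\tf_{P+Q}(x)
\end{equation}
for all $P,Q$, and \emph{symmetric} if $\tf_{-P}(x)=\tf_P(K-x)$ for all $P$.
\end{definition}

The definition of normality in \cite{SB} also lists a formula for $\tf_{-P}$. This
is the case $Q=-P$ of \eqref{relation}, once a factor $d(P,P)$ is restored.

\begin{theorem}\label{normal}
Let $f_P$ be the determinantal functions of \ref{weil}.
\pt1 Normal Weil sets exist, and they form a torsor under the character group of
$A[N]$.
\pt2 Every normal Weil set satisfies
$$\tf_P(x)^N=\epsilon(P)\prod_{j=1}^{N-1}\frac{f_P(x)}{f_P(x-jP)},$$
where $\epsilon(P)=d(P,P)^{N(N-1)/2}$ is $1$ for odd $N$ and $\pm1$ for even $N$.
\pt3 Every symmetric normal Weil set satisfies
$$\tf_P(x)^2=d(P,P)^{-1}\frac{f_P(x)}{f_P(K+P-x)}.$$
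\end{theorem}

\begin{proof}
The pairs $(h,P)$, where $h$ is a Weil function for $P$, form a group under
$$(h,P)(h',Q)=\bigl(d(P,Q)^{-1}h(x)h'(x-P),\,P+Q\bigr).$$
By the choice of $d$ it is commutative. It is an extension of $A[N]$ by the
divisible group $k^*$, so it splits, and its splittings are the normal Weil sets.
This proves (1).

The right-hand sides of (2) and (3) do not change when $f_P$ is rescaled, so we may
replace $f_P$ by $\tf_P$. Note that $\tf_0=1$. Applying \eqref{relation} to
$(jP,P)$ for $j=1,\ldots,N-1$ gives $\prod_{j=0}^{N-1}\tf_P(x-jP)=\epsilon(P)$,
which is (2). Applying it to $(P,-P)$ and using symmetry gives
$\tf_P(x)\tf_P(K+P-x)=d(P,P)^{-1}$, which is (3).
\end{proof}

\begin{remark}
(1) By \ref{normal}(1), the $N$th roots in \ref{normal}(2) can be chosen freely for
$P$ in a basis of $A[N]$. Then \eqref{relation} gives the rest of a normal Weil set.
\pt2 Symmetric normal Weil sets exist in every characteristic, although we shall
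not need this. If $(\tf_P)$ is normal then so is $(\tf_{-P}(K-x))$, which is
therefore $(\chi(P)\tf_P)$ for a character $\chi$. If $\chi=\psi^2$, then
$(\psi(P)\tf_P)$ is symmetric. So we need only that $\chi(P)=1$ when $P$ has order
$2$, in which case $N$ is even. Near a point $x_0$ with $2x_0=K$, write $\tf_P$ as a
unit times $s^N$, where $s$ defines the symmetric divisor $\Theta_P-\Theta$. The
unit $\eta(x)=s(K-x)/s(x)$ satisfies $\eta(x)\eta(K-x)=1$, so that
$\chi(P)=\eta(x_0)^N=1$.
\end{remark}

\section{Comparison with theta functions}\label{comparison}

Now take $k=\C$. A symplectic basis of $H_1(C,\Z)$ gives a period matrix $\tau$ and
an identification $A=\C^g/(\tau\Z^g+\Z^g)$. Put $\ex(t)=\exp(2\pi it)$,
$$\thc ab(z)=\sum_{m\in\Z^g}
\ex\bigl(\tfrac12\,{}^t(m+a)\tau(m+a)+{}^t(m+a)(z+b)\bigr)$$
and $\theta=\thc00$. By Riemann's theorem (\cite{MuTata}, II.3) there is a theta
characteristic $\delta$ such that $z\mapsto\delta+z$ takes the divisor of $\theta$
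to $\Theta$. Write points of $A[N]$ as $P=\tau a+b$ and $Q=\tau a'+b'$, with
$a,b,a',b'\in\frac1N\Z^g$.

\begin{theorem}\label{thomae}
\textup{(1)} The functions
$$\tf_P(\delta+z)=\bigl(\thc{-a}{-b}(z)/\theta(z)\bigr)^N$$
form a symmetric normal Weil set for $d(P,Q)=\ex(-N\,\tr ab')$.
\pt2 For every choice of $d$, every normal Weil set $(h_P)$ satisfies
$$h_P(\delta+z)^{2N}=\bigl(\thc{-a}{-b}(z)/\theta(z)\bigr)^{2N^2}.$$
\pt3 Suppose that $\theta(z)\ne0$ and that $w,w'\in C^n\setminus\Delta$ satisfy
$\alpha(w)=\delta+z$ and $\alpha(w')=\delta+P-z$. Then
$$\left(\frac{\thc{-a}{-b}(z)}{\theta(z)}\right)^{2N}
=\ex(N\,\tr ab)\left(\frac{W_P(w)\,W_0(w')}{W_0(w)\,W_P(w')}\right)^{N}.$$
\end{theorem}

\begin{proof}
From the series,
$$\phi_{a,b}(z):=\frac{\thc{-a}{-b}(z)}{\theta(z)}
=\ex\bigl(\tfrac12\,\tr a\tau a-\tr a(z-b)\bigr)\frac{\theta(z-\tau a-b)}{\theta(z)},$$
and $\phi_{a,b}=1$ if $a,b$ are integral. Comparing exponents, and using the fact
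that $\theta$ is even, we get
$$\phi_{a,b}(z)\,\phi_{a',b'}(z-\tau a-b)=\ex(-\tr ab')\,\phi_{a+a',b+b'}(z),
\qquad\phi_{-a,-b}(z)=\phi_{a,b}(-z).$$
Taking one or other of the pairs $(a,b)$, $(a',b')$ to be integral shows that
$\phi_{a,b}^N$ is periodic and depends only on $P$. Its divisor is
$N\Theta_P-N\Theta$, and the $N$th powers of the two identities say that these
functions are normal and symmetric. This proves (1).

By \ref{normal}(2), $h_P^{2N}$ depends neither on $d$ nor on the normal Weil set.
So (2) follows from (1).

For (3), substitute \ref{weil} into \ref{normal}(3). The denominators $W_0(w)$ and
$W_P(w')$ are non-zero, by \ref{weil}, because $\delta+z\notin\Theta$.
\end{proof}

\begin{remark}
(1) The theta-constants are the case $z=0$. When $M=2K$ this means that
$\sum w_j\sim K+\delta$ and $\sum w'_j\sim K+\delta+P$. For $N=2$, part (3) gives
the fourth powers of their ratios, where the formula of \cite{SB} gives the eighth.
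\pt2 Zeros of $\theta$ do no harm. The constants $c_P=\tf_P/f_P$ can be computed at
a general point of $X$. By \ref{weil} and \ref{thomae}(1), the vectors
$\bigl(c_PW_P(w)^N\bigr)_P$ and $\bigl(\thc{-a}{-b}(z)^N\bigr)_P$ are then
proportional whenever $w\notin\Delta$ and $\alpha(w)=\delta+z$.
\end{remark}

\section{Spinorial square roots of theta-nulls}\label{roots}

In this section the base is $\Z[1/2]$ or a field of characteristic other than $2$.
We first explain the terms of the theorem.

The points $\kappa$ of $X$ fixed by $x\mapsto K-x$ are the theta characteristics; in
a family they form a finite \'etale cover of the base. One calls $\kappa$
\emph{even} if $\mult_\kappa\Theta$ is even. By \ref{theta} this means that
$h^0(\kappa)$ is even. The theta-null divisor $\theta_0$ on $\sA_g$ is, \'etale
locally, the sum of the pull-backs $\kappa^*\Theta$ over the even fixed points of
the universal symmetric torsor. Over $\C$ it is the divisor of the product of the
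even theta-constants.

No even $\kappa^*\Theta$ is the whole of a component of $\sM_g$, a known fact that
is implicit in \cite{SB}. For completeness, here is the reason. In each
characteristic other than $2$, the stack of curves with a symplectic level $2$
structure is irreducible (\cite{DM}, \S5). The even theta characteristics are the
quadratic forms on $A[2]$ of Arf invariant $0$ \cite{MuTh}, which
$Sp_{2g}(\Z/2)$ permutes transitively. So one example is enough, and on a
hyperelliptic curve with Weierstrass points $q_j$ the theta characteristic
$q_1+\cdots+q_g-q_{g+1}$ has no sections.

Let $V$ be the space of pairs $(u,v)$ of $n$-vectors, with the quadratic form
$\sum u_jv_j$, and let $V_0$ be the subspace $u=0$. The \emph{spinor variety} $S$
consists of the maximal isotropic subspaces $U$ with $\dim(U\cap V_0)$ even. Let
$i:S\to G$ be its embedding in the Grassmannian of $n$-dimensional subspaces of
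$V$, and let $H\subset G$ be the divisor of the Pl\"ucker co-ordinate
$\det(U\to V/V_0)$. As recalled in \cite{SB} when stating the theorem, it is
classical \cite{Ch} that $i^*H=2H'$, where $H'$ is the hyperplane section of $S$, in
its spinor embedding, given by the pure spinor attached to $V_0$.

\begin{theorem}\label{spinor}
Suppose that $n\ge g$; for example, $n=3g-3$.
\pt1 The restriction of $\theta_0$ to $\sM_g$ is $2E$ for an effective divisor $E$.
\pt2 \'Etale locally on $\sM_g$ there is a morphism $\pi$ to $S$ with $\pi^*H'=E$
and $\pi^*i^*H=\theta_0|_{\sM_g}$.
\pt3 The same holds for each even $\kappa$ separately: $\kappa^*\Theta=2E_\kappa$,
and \'etale locally there is a morphism $\pi_\kappa$ to $S$ with
$\pi_\kappa^*H'=E_\kappa$ and $\pi_\kappa^*i^*H=\kappa^*\Theta$. Moreover,
$\pi_\kappa(t)\cap V_0\cong H^0(\sC_t,\kappa_t)$ for every point $t$.
\end{theorem}

The whole content is in the next statement.

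\begin{proposition}\label{skew}
Suppose that $f:\sC\to T$ is a family of curves over a reduced noetherian
$\Z[1/2]$-scheme and that $L^{\otimes2}\cong\omega_{\sC/T}$. Let $t_0$ be a geometric
point of $T$ and put $r=h^0(L_{t_0})$. Then on an \'etale neighbourhood of $t_0$
there is a skew-symmetric $r\times r$ matrix $B$ of functions such that
$Z(L)=(\det B)_0$ and $\ker B(t)\cong H^0(L_t)$ for all $t$.
\end{proposition}

\begin{proof}
Since $f$ is smooth, after passing to an \'etale neighbourhood $\Spec R$ of $t_0$ we
can find disjoint sections $p_1,\ldots,p_r$ that satisfy \ref{points} at $t_0$. Put
$D=\sum p_j$. We shrink the neighbourhood as necessary, and in particular assume
that $H^1(L(D)_t)=0$ for all $t$.

Near each $p_j$ choose a generator $\ell$ of $L$ and an equation $y$ of $p_j$. Then
$\ell^2=(c_0+c_1y+\cdots)\,dy$ with $c_0\in R^*$. After replacing $y$ by
$c_0y+\frac12c_1y^2$, we have $\ell^2=(1+O(y^2))\,dy$. Expand a section $s$ of
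$L(D)$ at $p_j$ as
$$s=\Bigl(\frac{u_j(s)}{y}+v_j(s)+O(y)\Bigr)\ell.$$
The map $u=(u_j):f_*L(D)\to R^r$ is the map $\rho$ of \eqref{fitting}. The residue
theorem, applied on each fibre to the $1$-form $ss'$, gives
\begin{equation}\label{residue}
\sum_j\bigl(u_j(s)v_j(s')+v_j(s)u_j(s')\bigr)=0.
\end{equation}

At $t_0$ the map $v=(v_j)$ is the evaluation $H^0(L(D))=H^0(L)\to H^0(L|_D)$, which
is an isomorphism. So near $t_0$ there is a basis $s_1,\ldots,s_r$ of $f_*L(D)$
with $v_j(s_i)=\delta_{ij}$. In this basis the matrix of $\rho$ is
$B_{ij}=u_j(s_i)$, and \eqref{residue} for the pair $s_i,s_j$ reads
$B_{ij}+B_{ji}=0$.
\end{proof}

\begin{proof}[Proof of \ref{spinor}]
Work on a scheme $T$ that is \'etale over $\sM_g$, and so regular, on which the
theta characteristics are represented by line bundles. Let $\kappa$ be even at
$t_0$ and apply \ref{skew}. Then $r$ is even, and $r\le\deg\kappa+1=g\le n$. By
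Section \ref{det}, $\kappa^*\Theta$ is defined near $t_0$ by
$$\det B=\Pf(B)^2.$$
So $\kappa^*\Theta=2E_\kappa$, where $E_\kappa$ is defined by $\Pf(B)$. A divisor on
a regular scheme has at most one half, so the local divisors
$E=\sum_\kappa E_\kappa$ glue to a divisor on $\sM_g$. This proves (1).

Given any skew-symmetric matrix $B$ of even size $r\le n$ on $T$, let
$\pi_B(t)\subset V$ be the $n$-dimensional space of pairs
$$u=(B(t)\xi,\ \xi'),\qquad v=(\xi,\ 0),$$
where $\xi$ and $\xi'$ are vectors of lengths $r$ and $n-r$. It is isotropic, since
${}^t\xi B\xi=0$. It meets $V_0$ in $\ker B(t)$, whose dimension is even. So $\pi_B$
is a morphism to $S$. The determinant of the projection to $V/V_0$ is $\det B$, so
that $\pi_B^*i^*H=(\det B)_0$. If this is a divisor, then halving it gives
$\pi_B^*H'=(\Pf B)_0$.

Taking $B$ from \ref{skew} proves (3). For (2), take the $2\times2$ skew-symmetric
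matrix whose Pfaffian is the product of the local equations of the $E_\kappa$.
\end{proof}

\begin{remark}
(1) As in the proof in \cite{SB}, the assertion that $\theta_0$ has multiplicity $2$
on $\sM_g$ is understood as the equality $\theta_0|_{\sM_g}=2E$. Whether $E$ is
reduced is a separate question; for its geometry over $\C$ see \cite{Te}.
\pt2 If more points are added to $D$, then $(u,v)$ embeds $f_*L(D)$ in the trivial
quadratic bundle of rank $2\deg D$ and \eqref{residue} says that the image is
isotropic. This is Mumford's construction, in co-ordinates. With only $h^0(L)$ points
the image is a graph over the $v$-co-ordinates, which is why no splitting has to
be found.
\pt3 In the course of its proof, \cite{SB} also asserts that the auxiliary bundles
descend to the Jacobian, and deduces a global form of the construction. That is not
part of the statement of its Theorem 9.1, and I neither use nor prove it. It seems
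to need amendment along $\Theta$. There the two subspaces meet in the non-zero
subspace $H^0(mK-a)$ of $H^0(mK)$, in the notation of \cite{SB}, and this moves with
the auxiliary divisor $a$.
\end{remark}

\end{document}
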